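\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}

\begin{document}
\begin{center}
{\bf GENERIC FIBERS, INFINITE CYCLIC COVERINGS}\\
{\bf AND THE THEOREM OF DIMCA AND N\'EMETHI}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1truecm

\section{Introduction}

Let $f:\C^{n+1}\to\C$ be a polynomial with generic fiber $F$, and let $M_X$
be the complement of $X=f^{-1}(0)$. The function $\log f$ lives on an
infinite cyclic covering $\F$ of $M_X$. The homology groups of $\F$ are
modules over $\Lambda=\C[t,t^{-1}]$, called the Alexander modules of $M_X$.
For hypersurfaces with isolated singularities, including at infinity, they
were studied by Libgober [Li].

Dimca and N\'emethi [DN] assumed only that $F$ is connected. Their main
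theorem says that $H_*(F,\C)$ maps onto the torsion part of $H_*(\F,\C)$,
and that this map turns the monodromy along any loop of winding number
$\ell$ into $t^\ell$. As a result, the torsion Alexander modules of all the
special fibers are quotients of one module built from the monodromy
representation. Moreover, the Alexander polynomials divide characteristic
polynomials of monodromy operators, and their zeros are roots of unity.

The proof in [DN] has two parts. To find the image of $H_*(F,\C)$, one
builds a homotopy model of $M_X$ by gluing the tubes around all the special
fibers, lifts it to $\F$, and shows by excision that $H_*(\F,F)$ is a free
module. To obtain the equivariance, one proves a series of surjectivity
statements for fundamental groups, using the irreducible factors of the
polynomials $f-b$ and van Kampen's theorem, and then passes through finite
cyclic coverings. The extension to maps from smooth varieties to $\C^*$ by
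Elduque, Geske, Herrad\'on Cueto, Maxim and Wang [EGHMW, \S 2.5] also works
with the tubes. Parts of the theorem can be reached by deeper methods,
namely the Mellin transformation [EHMW] and the structure theorem for
homology jump loci [BLW].

We give a proof which needs no tubes, no model of $M_X$ and no study of its
fundamental group. It rests on two observations. First, the generic fibers
of $\log f:\F\to\C$ can be slid into one another, so they all have the same
image in homology. This image is finite dimensional and $t$-stable, hence
torsion. Second, the preimage of one generic horizontal line cuts $\F$ into
two halves and is homotopy equivalent to $F$. A torsion class can be
represented in either half, so by the Mayer--Vietoris sequence it comes from
$F$. The argument works over $\Z$ and over any field, and $F$ need not be
connected.

The tool behind the second observation is classical. Cutting an infinite
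cyclic covering into two halves goes back to knot theory and to Milnor [M].
The relation between torsion classes and classes which can be moved to the
ends of the covering is in Farber [F, \S 5]. Burghelea and Haller [BH]
recover the torsion from the homology of a level set of a circle-valued map.
Our contribution is to notice that, for a generic level set of $\arg f$,
this tool replaces the whole analysis of the special fibers.

Section 2 fixes the notation and contains the first observation. Section 3
proves the main theorem. Section 4 deduces the statement on roots of unity
from the classical monodromy theorem, as in [DN], and includes a proof of
the latter. Together, \ref{main}, \ref{roots} and \ref{loc} contain Theorems
5.2, 5.4, 6.9 and 4.5(i)--(iv) of [DN], in the numbering of the arXiv
version. The remaining clause 4.5(v) concerns two special classes of
hypersurfaces. We prove it for h-good polynomials in section 5. Its other
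case is quoted in [DN] from [Li], and needs a correction which we explain in
section 6.

\section{Topological preliminaries}

\subsection{}\label{setup}
Let $U$ be a smooth connected complex algebraic variety and $f:U\to\C^*$ a
non-constant regular function. This includes both situations of [DN, 4.4].
There $U=M_X$, and $f$ is either a polynomial with zero set $X$, or a
product $\prod_i f_i^{m_i}$, where $m_i\in\Z$ and the $f_i$ define the
irreducible components of $X$.

We use two standard facts. There is a finite set $B\subset\C^*$ such that
$f$ is a locally trivial fibration over $S=\C^*\setminus B$, see [V]. The
generic fiber $F=f^{-1}(b_0)$, $b_0\in S$, is an algebraic variety, so it
has finitely generated homology. For a polynomial with bifurcation set $B_f$
we take $B=B_f\setminus\{0\}$. If $\gamma$ is a loop in $S$ based at $b_0$,
then $\ell(\gamma)$ denotes its winding number about $0$, and $T_\gamma$
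denotes the operator on $H_*(F)$ given by parallel transport along $\gamma$.

Set
$$\F=\{(x,z)\in U\times\C:\ f(x)=e^z\},\qquad g(x,z)=z,\qquad
h(x,z)=(x,z-2\pi i).$$
If $f_*:\pi_1(U)\to\Z$ is onto, as in [DN], then $\F\to U$ is the covering
associated with its kernel. Let $A$ be $\Z$ or a field. The {\em Alexander
modules} are the groups $H_q(\F,A)$, with $t\in\Lambda_A=A[t,t^{-1}]$ acting
as $h_*$. The sign in $h$ is the one for which $t$ is the monodromy when $f$
is a fibration over $\C^*$.

The map $g:\F\to\C$ is the pull-back of $f$ by $\exp$. Hence it is a locally
trivial fibration outside the closed discrete set $\Sigma=\exp^{-1}(B)$. For
$z\notin\Sigma$, its fiber is the image of the embedding
$$s_z:f^{-1}(e^z)\to\F,\qquad x\mapsto(x,z).$$
We fix $z_0$ with $e^{z_0}=b_0$ and write $s=s_{z_0}:F\to\F$.

\subsection{Lemma}\label{slide} {\em Let $\lambda$ be a path in
$\C\setminus\Sigma$ from $z$ to $z'$, and let
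$\varphi:f^{-1}(e^z)\to f^{-1}(e^{z'})$ be the parallel transport along
$e^\lambda$. Then $s_z$ is homotopic to $s_{z'}\circ\varphi$. In particular,
the image $I_q\subset H_q(\F,A)$ of $(s_z)_*$ is the same for all
$z\notin\Sigma$.}

\begin{proof}
Let $\varphi_u$ be the transport up to time $u\in[0,1]$. Then
$(x,u)\mapsto(\varphi_u(x),\lambda(u))$ is the required homotopy. The last
claim holds because $\varphi$ is a homeomorphism and $\C\setminus\Sigma$ is
path connected.
\end{proof}

\section{Alexander Modules and Monodromy}

Write $\cH_q=H_q(F,A)$. The group $G=\pi_1(S,b_0)$ acts on $\cH_q$ by the
operators $T_\gamma$, and on $H_q(\F,A)$ by the operators
$t^{\ell(\gamma)}$. Let $G'$ be its commutator subgroup and let
$K\supset G'$ be the kernel of $\ell:G\to\Z$. A subgroup written as a
subscript denotes coinvariants.

\subsection{Theorem}\label{main} {\em For every $q\geq0$ the following hold.

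(i) $s_*\circ T_\gamma=t^{\ell(\gamma)}s_*$ for all $\gamma\in G$.

(ii) The image of $s_*:\cH_q\to H_q(\F,A)$ is the largest
$\Lambda_A$-submodule which is finitely generated over $A$. If $A$ is a
field, it is the torsion submodule $\cT_q$ of $H_q(\F,A)$.

(iii) The map $s_*$ factors into morphisms of $G$-modules
$$\cH_q\to(\cH_q)_{G'}\to(\cH_q)_K\to H_q(\F,A).$$

(iv) If $A$ is a field and $\gamma\in G$, then
$s_*:(\cH_q,T_\gamma)\to(\cT_q,t^{\ell(\gamma)})$ is an epimorphism of
$\Lambda_A$-modules. Hence the characteristic polynomial of
$t^{\ell(\gamma)}$ on $\cT_q$ divides that of $T_\gamma$ on $\cH_q$.}

\begin{proof}
(i) Put $\ell=\ell(\gamma)$. The lift of $\gamma$ starting at $z_0$ ends at
$z_0+2\pi i\ell$, and $s_{z_0+2\pi i\ell}=h^{-\ell}\circ s$. So \ref{slide}
gives $s_*=t^{-\ell}s_*\circ T_\gamma$.

(ii) The image $I_q$ is finitely generated over $A$, since $\cH_q$ is. It
satisfies $tI_q=I_q$ by \ref{slide}, since $h\circ s_z=s_{z-2\pi i}$.

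For the maximality, note that the imaginary parts of the points of $\Sigma$
take finitely many values modulo $2\pi$. So some strip
$W=\{c<\operatorname{Im}z<d\}$, with $c<d$, misses $\Sigma$. Cover $\F$ by
the two open sets
$$\F^+=\{(x,z):\operatorname{Im}z>c\},\qquad
\F^-=\{(x,z):\operatorname{Im}z<d\}.$$
Their intersection $g^{-1}(W)$ is a trivial bundle over $W$, and so it
deformation retracts onto a fiber. By \ref{slide}, the image of
$H_q(\F^+\cap\F^-)$ in $H_q(\F)$ is $I_q$.

Now let $N\subset H_q(\F)$ be a $\Lambda_A$-submodule generated over $A$ by
the classes of finitely many cycles. These cycles lie in a compact set $Q$.
For $k$ large, $h^{-k}(Q)\subset\F^+$ and $h^k(Q)\subset\F^-$. Since
$N=t^{-k}N=t^kN$, each $\alpha\in N$ is the image of a class
$\alpha^+\in H_q(\F^+)$ and also of a class $\alpha^-\in H_q(\F^-)$. In the
Mayer--Vietoris sequence
$$H_q(\F^+\cap\F^-)\to H_q(\F^+)\oplus H_q(\F^-)\to H_q(\F)$$
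the pair $(\alpha^+,\alpha^-)$ goes to $\alpha-\alpha=0$. Hence it comes
from $H_q(\F^+\cap\F^-)$, and $\alpha\in I_q$. Thus $N\subset I_q$.

Over a field, a class $\alpha$ is torsion if and only if $\Lambda_A\alpha$
is finite dimensional. Therefore $I_q=\cT_q$.

(iii) By (i), $s_*$ is $G$-equivariant. The normal subgroups $G'\subset K$
act trivially on its target.

(iv) This is the combination of (i) and (ii).
\end{proof}

\subsection{Remark}\label{univ}
Let $f$ be a polynomial, and apply the theorem to $f-b$ for each $b\in B_f$.
The group $G=\pi_1(\C\setminus B_f)$ and its representation $\cH_q$ are the
same for all $b$. Only $\ell$ changes: it becomes the winding number about
$b$. So, over a field, the torsion Alexander modules of all the special
fibers are quotients of the single module $(\cH_q)_{G'}$. This is the global
Alexander module of [DN], and $(\cH_q)_K$ is their local Alexander module at
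$b$.

\section{Roots of Unity and Local Systems}

In this section $A=\C$. Let $D^*\subset S$ be a small punctured disc about
$0$, and let $T_0$ be the monodromy along a positively oriented circle about
$0$ in $D^*$, joined to $b_0$ by a path. The next statement is the classical
monodromy theorem, see [SGA7]. It is often stated for proper maps only, so
we recall the standard proof in our setting.

\subsection{Fact}\label{mon} {\em The eigenvalues of $T_0$ are roots of
unity.}

\begin{proof}
By resolution of singularities [H], there is a smooth compactification
$j:U\to\bar U$, with normal crossing boundary, on which $f$ extends to a
morphism $\bar f:\bar U\to\P^1$. The divisor $Z=\bar f^{-1}(0)$ lies in the
boundary. Let $e>0$ be a common multiple of its multiplicities. Take
$a\in\C^*$ with $a^e\neq1$, and let $L_a$ be the pull-back by $f$ of the
rank one local system on $\C^*$ with monodromy $a$.

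If $P$ is a small polydisc about a point of $Z$, then $P\cap U$ is homotopy
equivalent to a product of circles. Along one of them $L_a$ has monodromy
$a^m\neq1$, where $m$ is one of the multiplicities. Hence
$H^*(P\cap U,L_a)=0$ by the K\"unneth formula. Thus $Rj_*L_a$ vanishes on
$Z$, and by proper base change the stalk of $R\bar f_*Rj_*L_a$ at $0$
vanishes. Since $f$ is a fibration over $D^*$, the cohomology of this stalk
is $H^*(f^{-1}(D^*),L_a)$. The same applies to $a^{-1}$. The Wang sequence
now shows that neither $a$ nor $a^{-1}$ is an eigenvalue of $T_0$.
\end{proof}

\subsection{Corollary}\label{roots} {\em If $H_q(\F,\C)$ has non-zero
$(t-a)$-torsion, then $a$ is a root of unity.}

\begin{proof}
By \ref{main}(iv), $a$ is an eigenvalue of $T_0$.
\end{proof}

The other general assertions of [DN, 4.5] are formal. Let $U=M_X$, and
define $L_a$ as above for every $a\in\C^*$. Let $r_k$ be the rank of
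$H_k(\F,\C)$, and $N(a,k)$ the number of cyclic summands in its
$(t-a)$-torsion part.

\subsection{Proposition}\label{loc} {\em The groups $H_k(\F,A)$ and
$H_k(M_X,L_a)$ vanish for $k>n+1$ and any coefficients $A$. The module
$H_{n+1}(\F,\C)$ is free, and
$$\dim H_k(M_X,L_a)=r_k+N(a,k)+N(a,k-1).$$
In particular, $\dim H_{n+1}(M_X,L_a)=r_{n+1}$ for generic $a$. If $r_k=0$
for all $k\leq n$, then $r_{n+1}=|\chi(M_X)|$.}

\begin{proof}
The affine variety $M_X$ is homotopy equivalent to a finite CW complex of
dimension at most $n+1$, see [D, \S 1.6]. This gives the vanishing. The
complex cellular chains of the covering form a complex $C$ of free
$\Lambda$-modules of finite rank. As $\Lambda$ is a principal ideal domain,
$H_{n+1}(C)\subset C_{n+1}$ is free. The displayed equality is the universal
coefficient formula for $C/(t-a)C$. (The opposite convention for local
coefficients replaces $a$ by $a^{-1}$. This changes nothing, because
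$N(a,k)=N(a^{-1},k)$ by \ref{roots} and complex conjugation.) Finally,
$\sum_k(-1)^kr_k=\chi(M_X)$.
\end{proof}

\section{The Case of h-good Polynomials}

Call a map {\em $n$-connected} if it is bijective on $\pi_k$ for $k<n$ and
surjective on $\pi_n$, for all base points. A polynomial
$f:\C^{n+1}\to\C$, $n\geq1$, is {\em h-good} [DN, 2.6] if, for each
$b\in B_f$ and a small closed disc $D_b$ about $b$, the inclusion of a
generic fiber into the tube $f^{-1}(D_b)$ is $n$-connected. Tubes appear
here only because they occur in this hypothesis.

\subsection{Proposition}\label{hgood} {\em If $f$ is h-good, then
$s:F\to\F$ is $n$-connected, and the spaces $F$ and $\F$ are
$(n-1)$-connected. Hence $\tilde H_k(\F,\Z)=0$ for $k<n$, the map
$s_*:H_n(F,\Z)\to H_n(\F,\Z)$ is onto, and $H_n(\F,\C)$ is a torsion module.
For $n\geq2$ one has $\pi_n(M_X)=\pi_n(\F)=H_n(\F,\Z)$ as
$\Lambda_\Z$-modules.}

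\begin{proof}
Let $p:Y\to\C$ be either $f:\C^{n+1}\to\C$, with special values $B_f$, or
$g:\F\to\C$, with special values $\Sigma$. The tubes of $g$ are copies of
tubes of $f$. Let $\Omega\subset\C$ be a non-empty bounded convex open set,
and put $Y_\Omega=p^{-1}(\Omega)$. We claim that the inclusion of a generic
fiber into $Y_\Omega$ is $n$-connected. By parallel transport, the choice of
this fiber does not matter.

We use induction on the number of special values in $\Omega$. If there are
none, the inclusion is a homotopy equivalence. If there is one, let
$D\subset\Omega$ be a small closed disc about it. Then $p$ is a bundle over
$\Omega\setminus\operatorname{int}D\cong\partial D\times[0,1)$. So
$Y_\Omega$ deformation retracts onto the tube $p^{-1}(D)$, and the claim is
the hypothesis.

If there are several, choose a thin strip which misses them and has some of
them on each side. This writes $\Omega=\Omega'\cup\Omega''$, where both sets
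are convex and open and contain fewer special values, and
$\Omega'\cap\Omega''$ contains none. Then $Y_{\Omega'\cap\Omega''}$
deformation retracts onto a generic fiber. By induction, its inclusions into
$Y_{\Omega'}$ and $Y_{\Omega''}$ are $n$-connected. Up to homotopy, both
spaces are therefore obtained from it by attaching cells of dimension $>n$,
and so is their union $Y_\Omega$. This proves the claim.

Exhausting $\C$ by discs, we find that $F\to\C^{n+1}$ and $s:F\to\F$ are
$n$-connected. The first fact makes $F$ an $(n-1)$-connected space, and the
second then does the same for $\F$. The remaining statements follow from the
Hurewicz theorems and the finite dimensionality of $H_n(F,\C)$.
\end{proof}

\section{An Example}

The other case of [DN, 4.5(v)] concerns a hypersurface $X$ with isolated
singularities including at infinity. By [DN, 3.3], this means that its
projective closure $V$, and the intersection $V\cap H$ with the hyperplane
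at infinity, have only isolated singularities. For $n\geq2$, Libgober
[Li, \S 1] proved that then $\pi_1(M_X)=\Z$ and $\pi_k(M_X)=0$ for $1<k<n$.
This gives $\tilde H_k(\F,\Z)=0$ for $k<n$ and $\pi_n(M_X)=H_n(\F,\Z)$. Like
[DN], we quote this result without reproving it, and nothing above depends
on it. The further assertion that $H_n(\F,\C)$ is torsion does not hold
under this hypothesis alone.

Indeed, take $n=2$ and $f=x_1x_2-1$ on $\C^3$. The quadric
$V=\{x_1x_2=x_0^2\}\subset\P^3$ and the conic
$V\cap H=\{x_1x_2=0\}\subset\P^2$ have one singular point each. We have
$M_X=M\times\C$, where $M=\C^2\setminus\{x_1x_2=1\}$ is an affine surface
with $\chi(M)=1$. So $r_k=0$ for $k>2$, and $r_0-r_1+r_2=1$. Since $\F$ is
connected, $r_0=0$. Hence $r_2\geq1$, and $H_2(\F,\C)$ is not torsion. In
fact it is free by \ref{main}(ii), because the generic fiber $\C^*\times\C$
has no second homology.

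\begin{thebibliography}{EGHMW}

\bibitem[BLW]{BLW} N. Budur, Y. Liu, B. Wang, The monodromy theorem for
compact K\"ahler manifolds and smooth quasi-projective varieties,
arXiv:1609.06478.

\bibitem[BH]{BH} D. Burghelea, S. Haller, Topology of angle valued maps, bar
codes and Jordan blocks, arXiv:1303.4328.

\bibitem[D]{D} A. Dimca, {\em Singularities and Topology of Hypersurfaces},
Universitext, Springer, 1992.

\bibitem[DN]{DN} A. Dimca, A. N\'emethi, Hypersurface complements, Alexander
modules and monodromy, arXiv:math/0201291.

\bibitem[EGHMW]{EGHMW} E. Elduque, C. Geske, M. Herrad\'on Cueto, L. Maxim,
B. Wang, Mixed Hodge structures on Alexander modules, arXiv:2002.01589.

\bibitem[EHMW]{EHMW} E. Elduque, M. Herrad\'on Cueto, L. Maxim, B. Wang,
Alexander modules, Mellin transformation and variations of mixed Hodge
structures, arXiv:2104.09729.

\bibitem[F]{F} M. Farber, Zeros of closed 1-forms, homoclinic orbits, and
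Lusternik--Schnirelman theory, arXiv:math/0106046.

\bibitem[H]{H} H. Hironaka, Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II, Ann. of Math. 79 (1964),
109--326.

\bibitem[Li]{Li} A. Libgober, Homotopy groups of the complements to singular
hypersurfaces II, Ann. of Math. 139 (1994), 117--144.

\bibitem[M]{M} J. Milnor, Infinite cyclic coverings, in {\em Conference on
the Topology of Manifolds}, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[SGA7]{SGA7} A. Grothendieck et al., {\em Groupes de monodromie en
g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972,
Expos\'e I.

\bibitem[V]{V} J.-L. Verdier, Stratifications de Whitney et th\'eor\`eme de
Bertini--Sard, Invent. Math. 36 (1976), 295--312.

\end{thebibliography}

\end{document}
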